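# A short proof that corners of Leavitt path algebras of finite graphs are Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Nam proved that the endomorphism ring of a nonzero finitely generated projective module over the Leavitt path algebra of a finite graph is again such an algebra. We prove this directly from the defining relations. By the pigeonhole principle, the module is a direct sum of vertex modules whose vertices form a *periodic* set. The endomorphism ring is then the Leavitt path algebra of the graph of first returns to that set, with one extra source for each repeated summand.

## 1. Introduction

**Theorem** (Abrams–Nam [1]). *Let $K$ be a field, $E$ a finite graph, and $L=L_K(E)$. For every nonzero finitely generated projective $L$-module $Q$ there is a finite graph $G$ such that $\operatorname{End}_L(Q)\cong L_K(G)$ as $K$-algebras.*

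*In particular, every nonzero corner $\varepsilon L\varepsilon$, where $\varepsilon^2=\varepsilon$, is isomorphic to the Leavitt path algebra of a finite graph. So is every unital $K$-algebra Morita equivalent to $L$.*

**Previous proofs.** Arklint and Ruiz [6] proved that corners of Cuntz–Krieger $C^*$-algebras are Cuntz–Krieger algebras. Nasr-Isfahani [13] proved the algebraic counterpart, which covers finite graphs without sinks.

For general finite graphs, the proof in [1] first reduces to graphs with a loop at every non-sink. It does so by source elimination and by collapsing vertices, a move assembled from in-splitting, out-splitting and Move (R). (Collapsing also appears as the reduction algorithm of Koç and Özaydın [11].) The proof then treats "hair extensions" of these graphs and transfers the result back by Morita theory. It relies on the Reduction Theorem, the Graded Uniqueness Theorem and the classification of graded ideals. It also relies on the Ara–Moreno–Pardo description of projective modules [5], which rests on Bergman's work [7].

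A second proof can be assembled from the literature. By [5] and the matrix construction of Abrams and Tomforde [2, Proposition 9.3], it suffices to treat corners given by sums of distinct vertices. These are covered by [13, Theorem 4.3], the algebraic version of Crisp's spanning-forest construction [9]. In that proof the work lies inside the three quoted theorems.

**What is new.** We give a short proof that uses none of these results and no graph moves. The new observation is that the support of a projective module can be made periodic (Lemma 3). After that, a single explicit homomorphism is the required isomorphism, for all finite graphs and all $Q$. One elementary identity (Lemma 1) is used to decompose $Q$, to prove injectivity, and to prove surjectivity. The only outside result we use is Morita's theorem, and only for the last sentence of the Theorem.

The other ingredients have antecedents, although we prove everything we need.

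- Lemma 1 is the identity behind the description of $L$ as a localization of the path algebra, due to Ara and Brustenga [4] and developed by Ánh and Siddoway [3].
- Lemma 2 is known. We prove it by the leading-term method of Cohn and Lewin [12], which is applied to path algebras in [3, 4].
- First-return graphs were used by Crisp and Gow [10], and for Leavitt path algebras by Clark, an Huef and Luiten-Apirana [8].
- Recording multiplicities by extra vertices is an idea found in [1, 2, 6].

## 2. Notation and the basic identity

Let $E=(E^0,E^1,s,r)$ be a finite graph. The $K$-algebra $L=L_K(E)$ has generators $v\in E^0$ and $e,e^*$ for $e\in E^1$, with relations

$$vw=\delta_{v,w}v,\qquad s(e)e=e=e\,r(e),\qquad r(e)e^*=e^*=e^*s(e),\tag{R1}$$

$$e^*f=\delta_{e,f}\,r(e),\tag{R2}$$

$$v=\sum_{s(e)=v}ee^*\quad\text{if $v$ is not a sink.}\tag{R3}$$

It has identity $\sum_v v$ and a $K$-linear involution $*$ fixing the vertices. Modules are right modules until the end of Section 4.

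Vertices count as paths of length $0$. A path $p$ is a *prefix* of a path $q$ if $q=pt$ for some path $t$. In that case $p^*q=t$ and $q^*p=t^*$. If neither of $p,q$ is a prefix of the other, then $p^*q=0$. Hence $L$ is spanned by the products $pq^*$. We write $KE$ for the span of the paths in $L$.

*The paths are linearly independent in $L$.* We recall the standard argument. Let $\Omega$ consist of the infinite paths and the finite paths ending at a sink. On the vector space with basis $\Omega\times\mathbb Z$, let the generators act by

$$s(\xi)\cdot(\xi,k)=(\xi,k),\qquad e\cdot(\xi,k)=(e\xi,k+1),\qquad e^*\cdot(e\xi,k+1)=(\xi,k),$$

where $r(e)=s(\xi)$, and by zero in all other cases. These operators satisfy (R1)–(R3). Every vertex $v$ is the source of some $\xi\in\Omega$. The paths $p$ ending at $v$ send $(\xi,0)$ to the distinct basis vectors $(p\xi,|p|)$, and all other paths kill it. Independence follows.

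**Cuts.** If a path $p$ does not end at a sink, to *expand* $p$ is to replace it by all the paths $pe$ with $s(e)=r(p)$. A *cut at $v$* is a set of paths obtained from $\{v\}$ by finitely many expansions. Every cut $C$ at $v$ satisfies

$$p^*q=\delta_{p,q}\,r(p)\quad(p,q\in C),\qquad\qquad\sum_{p\in C}pp^*=v,\tag{1}$$

because these identities hold for $\{v\}$ and, by (R2) and (R3), survive an expansion. Consequently

$$vL\cong\bigoplus_{p\in C}r(p)L,\tag{2}$$

through the mutually inverse maps $a\mapsto(p^*a)_p$ and $(a_p)_p\mapsto\sum_p pa_p$.

Let $S_N(v)$ consist of the paths of length $N$ starting at $v$, together with the shorter paths from $v$ that end at a sink. This is the cut obtained from $\{v\}$ by $N$ rounds of expanding every path that can be expanded. For $X\subseteq E^0$ put $S_N(X)=\bigcup_{v\in X}S_N(v)$.

**Lemma 1.** *Let $a\in L^n$. For all sufficiently large $N$,*

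$$a=\sum_{p\in S_N(E^0)}(ap)\,p^*,\qquad\text{and each } ap \text{ lies in }(KE)^n.$$

*In particular, a submodule of $L^n$ that meets $(KE)^n$ only in $0$ is zero.*

*Proof.* The equality holds because $\sum pp^*=1$, by (1). The coordinates of $a$ are linear combinations of finitely many products $\alpha\beta^*$ with $\alpha,\beta$ paths. Take $N\ge|\beta|$ for all of them. A proper prefix of $\beta$ has length less than $N$ and does not end at a sink, so it is not in $S_N(E^0)$. Thus $\alpha\beta^*p$ is a path or zero for every $p\in S_N(E^0)$. ∎

## 3. Decomposing the module

**Lemma 2.** *Every finitely generated submodule $Q$ of $L^n$ is isomorphic to $\bigoplus_{i\in I}v_iL$ for some finite family of vertices $(v_i)_{i\in I}$, with repetitions allowed.*

*Proof.* Let $b_1,\dots,b_n$ be the standard basis of $L^n$. The *monomials* $b_kp$, with $p$ a path, form a $K$-basis of $(KE)^n$. For $p=e_1\cdots e_l$, regard $b_kp$ as the word $b_k\,s(p)\,e_1\cdots e_l$ in a finite alphabet. Order these words by length and then lexicographically, and number them $1,2,\dots$ in increasing order.

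The *leading monomial* of a nonzero element of $(KE)^n$ is the largest monomial occurring in it. Appending the same edges to two words preserves their order. So if $y\in(KE)^nv$ has leading monomial $m$, and $q$ is a path starting at $v$, then $yq$ has leading monomial $mq$.

By Lemma 1, $Q$ has a finite generating family of nonzero elements $y_i\in(KE)^nv_i$, where the $v_i$ are vertices. Choose such a family so that the sum of the numbers of its leading monomials $m_i$ is least.

Suppose that $m_j=m_iq$ for some $i\ne j$ and some path $q$. For a suitable $c\in K$, the element $y_j-cy_iq\in(KE)^nv_j$ is zero or has leading monomial smaller than $m_j$. Substituting it for $y_j$, and discarding it if it is zero, contradicts minimality.

Thus no $m_i$ is a prefix of another. The elements $y_iq$, for $i\in I$ and paths $q$ starting at $v_i$, therefore have distinct leading monomials, so they are linearly independent. This says that the kernel of the surjection

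$$\bigoplus_{i\in I}v_iL\longrightarrow Q,\qquad(a_i)\longmapsto\sum_i y_ia_i,$$

meets $(KE)^I$ only in $0$. By Lemma 1 the kernel is zero. ∎

Call $\{v_i:i\in I\}$ the *support* of such a decomposition. For $X\subseteq E^0$, let $\sigma(X)=r(S_1(X))$. This set consists of the sinks in $X$ and the ranges of the edges starting in $X$. By induction, $\sigma^N(X)=r(S_N(X))$. Call $X$ *periodic* if $\sigma^d(X)=X$ for some $d\ge1$.

**Lemma 3.** *The decomposition in Lemma 2 can be chosen with periodic support.*

*Proof.* Applying (2) with $C=S_1(v_i)$ to every summand turns a decomposition with support $X$ into one with support $\sigma(X)$. Since $E^0$ has finitely many subsets, some term of $X,\sigma(X),\sigma^2(X),\dots$ occurs twice. That term is periodic. ∎

## 4. Proof of the Theorem

A finitely generated projective module embeds in some $L^n$. By Lemmas 2 and 3 we may therefore assume that $Q=\bigoplus_{i\in I}v_iL$, with support $X=\sigma^d(X)$ for some $d\ge1$. Thus

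$$\text{every path in $S_N(X)$ ends in $X$ whenever $N$ is a multiple of $d$.}\tag{3}$$

Writing $U_{ij}$ for the matrix units, we have

$$\operatorname{End}_L(Q)=\bigoplus_{i,j\in I}(v_iLv_j)\,U_{ij}\subseteq M_I(L),$$

with involution $(aU_{ij})^*=a^*U_{ji}$. For each $x\in X$, choose one index $i$ with $v_i=x$ and rename it $x$. Then $X\subseteq I$, and $v_x=x$ for $x\in X$.

**The graph.** A *first-return path* is a path of positive length that starts and ends in $X$ and has no intermediate vertex in $X$. Put

$$R_i=\begin{cases}\{\text{first-return paths starting at }i\}&\text{if }i\in X,\\ \{v_i\}&\text{if }i\in I\setminus X.\end{cases}$$

Let $G$ have vertex set $I$, and one edge $[i,p]$ from $i$ to $r(p)\in X$ for each $i\in I$ and $p\in R_i$. Call $p$ the *label* of this edge.

*Each $R_i$ is empty or a cut at $v_i$. In particular, $G$ is finite.* This is clear unless $i\in X$ and $i$ is not a sink of $E$. In that case expand the trivial path $i$, and then keep expanding any path that ends outside $X$. Such a path meets $X$ only at its source, so by (3) none of its prefixes of positive length lies in $S_d(X)$. It therefore has length less than $d$ and does not end at a sink. So each required expansion is possible, and the process terminates. It ends with exactly the first-return paths starting at $i$.

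**The homomorphism.** Define $\varphi:L_K(G)\to\operatorname{End}_L(Q)$ by

$$\varphi(i)=v_iU_{ii},\qquad\varphi([i,p])=p\,U_{i,r(p)},\qquad\varphi([i,p]^*)=p^*U_{r(p),i}.$$

The relations (R1) for $G$ are immediate. Relations (R2) and (R3) follow from (1) for the cuts $R_i$, since

$$\varphi([i,p]^*)\,\varphi([j,q])=\delta_{i,j}\,p^*q\,U_{r(p),r(q)},\qquad\sum_{p\in R_i}\varphi([i,p])\,\varphi([i,p]^*)=\sum_{p\in R_i}pp^*\,U_{ii}.$$

So $\varphi$ is a well-defined $K$-algebra homomorphism, and it commutes with $*$.

For $i\in I$ and $x\in X$, multiplying labels is a bijection from the paths in $G$ from $i$ to $x$ onto the paths in $E$ from $v_i$ to $x$. When $i\in X$, this holds because a path from $X$ to $X$ splits uniquely into first-return paths at its visits to $X$. When $i\notin X$, a path from $i$ to $x$ must begin with the edge $[i,v_i]$, which reduces us to the first case.

All edges of $G$ end in $X$, so the only other paths of $G$ are the vertices $i\notin X$. Hence $\varphi$ maps the paths of $G$ bijectively onto the set

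$$\{\,p\,U_{i,r(p)}: i\in I,\ p\text{ a path in $E$ from $v_i$ to $X$}\,\}\ \cup\ \{\,v_iU_{ii}:i\in I\setminus X\,\}.\tag{4}$$

**Injectivity.** The set (4) is linearly independent because the paths of $E$ are. So $\ker\varphi\cap KG=0$, and Lemma 1, applied to $G$, gives $\ker\varphi=0$.

**Surjectivity.** Let $a\in v_iLv_j$, and apply Lemma 1 with $N$ a large multiple of $d$. Only the paths $p\in S_N(v_j)$ contribute, and by (3) they end in $X$. Therefore

$$aU_{ij}=\sum_{p\in S_N(v_j)}\bigl(ap\,U_{i,r(p)}\bigr)\bigl(p\,U_{j,r(p)}\bigr)^*.$$

Each $ap$ is a linear combination of paths from $v_i$ to $r(p)$. So both bracketed matrices lie in the span of (4), and hence in the image of $\varphi$. The image is a subalgebra closed under $*$, so it contains $aU_{ij}$.

This proves that $\operatorname{End}_L(Q)\cong L_K(G)$.

**The remaining assertions.** For a nonzero idempotent $\varepsilon\in L$, take $Q=\varepsilon L$, whose endomorphism ring is $\varepsilon L\varepsilon$.

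By Morita's theorem, a unital algebra Morita equivalent to $L$ is isomorphic to $\operatorname{End}_L(Q)$ for a finitely generated projective generator $Q$. As usual, this ring isomorphism is $K$-linear when the equivalence is.

Finally, the rule $q\cdot a=a^*q$ turns a finitely generated projective left module into a finitely generated projective right module with the same endomorphisms. The involution also identifies $L_K(G)$ with its opposite algebra. So the Theorem holds for left modules, on whichever side endomorphisms are written. ∎

## 5. An example

Let $E$ have vertices $u,v,w$ and edges $e:u\to v$, $f:v\to u$ and $g:v\to w$. Take $Q=uL$. The successive supports are

$$\{u\},\ \{v\},\ \{u,w\},\ \{v,w\},\ \{u,w\},\ \dots$$

After two steps we have $Q\cong uL\oplus wL$, with periodic support $\{u,w\}$. The first-return paths are $ef$ and $eg$. So $uLu\cong L_K(G)$, where $G$ has a loop at $u$ and an edge from $u$ to $w$.

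The passage to a periodic support cannot be omitted. The first-return graph of $\{u\}$ is a single loop, whose algebra $K[t,t^{-1}]$ is commutative, whereas $uLu$ is not.

## References

1. G. Abrams and T. G. Nam, *Corners of Leavitt path algebras of finite graphs are Leavitt path algebras*, arXiv:1902.03641.
2. G. Abrams and M. Tomforde, *Isomorphism and Morita equivalence of graph algebras*, Trans. Amer. Math. Soc. 363 (2011), 3733–3767.
3. P. N. Ánh and M. F. Siddoway, *Leavitt path algebras as flat bimorphic localizations*, arXiv:2108.11987.
4. P. Ara and M. Brustenga, *Module theory over Leavitt path algebras and K-theory*, J. Pure Appl. Algebra 214 (2010), 1131–1151.
5. P. Ara, M. A. Moreno and E. Pardo, *Nonstable K-theory for graph algebras*, Algebr. Represent. Theory 10 (2007), 157–178.
6. S. E. Arklint and E. Ruiz, *Corners of Cuntz–Krieger algebras*, Trans. Amer. Math. Soc. 367 (2015), 7595–7612.
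7. G. M. Bergman, *Coproducts and some universal ring constructions*, Trans. Amer. Math. Soc. 200 (1974), 33–88.
8. L. O. Clark, A. an Huef and P. Luiten-Apirana, *Subsets of vertices give Morita equivalences of Leavitt path algebras*, arXiv:1701.03178.
9. T. Crisp, *Corners of graph algebras*, J. Operator Theory 60 (2008), 253–271.
10. T. Crisp and D. Gow, *Contractible subgraphs and Morita equivalence of graph C\*-algebras*, Proc. Amer. Math. Soc. 134 (2006), 2003–2013.
11. A. Koç and M. Özaydın, *Classification of Leavitt path algebras with Gelfand–Kirillov dimension < 4 up to Morita equivalence*, arXiv:2208.06357, §2.4.
12. J. Lewin, *Free modules over free algebras and free group algebras: the Schreier technique*, Trans. Amer. Math. Soc. 145 (1969), 455–465.
13. A. Nasr-Isfahani, *Algebraic Cuntz–Krieger algebras*, arXiv:1708.01780.
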